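\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\RR}{\mathbb R}
\newcommand{\wh}{\widehat}

\title{Stable generalized Ricci solitons and scale separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compact steady generalized Ricci solitons in dimensions three and four, with no symmetry assumption. We show that the weighted Bismut curvature has totally symmetric covariant derivative, and we evaluate the second variation on it exactly. As an application, we prove the spin-two bound conjectured by Collins, Jafferis, Vafa, Xu and Yau, with the optimal constant, for the stable $AdS_3$ vacua defined by these solitons. We also obtain a partial result towards Streets' classification conjecture.
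\end{abstract}

\maketitle

\section{Introduction}

A steady generalized Ricci soliton consists of a Riemannian metric $g$, a closed three-form $H$ and a function $f$ on a manifold $M$ such that
\begin{equation}\label{eq:soliton}
\Ric-\tfrac14H^2+\nabla^2f=0,\qquad d^*(e^{-f}H)=0,
\end{equation}
where $H^2_{ij}=H_{ikl}H_{jkl}$ (see \cite{GFS}). In this work \emph{soliton} means a solution of \eqref{eq:soliton} with $M$ compact and connected and $H\neq0$. Let $\Delta_f=\Delta-\nabla_{\nabla f}$ be the weighted Laplacian. On a soliton,
$$
\lambda=\Delta_ff+\tfrac16|H|^2
$$
is a positive constant, where we use full tensor norms. It is the value at $(g,H)$ of the generalized Perelman functional.

One reason to study solitons is that they are string vacua. The product of $M$ with an anti-de Sitter space $AdS_3$ of radius $2/\sqrt\lambda$ solves the equations of NS-NS supergravity, and the eigenvalues of $-\Delta_f$ are the squared masses of its spin-two modes \cite{BE}. Write $\mu_1$ for the first positive eigenvalue. A family of vacua is \emph{scale separated} if $\mu_1/\lambda$ is unbounded. Collins, Jafferis, Vafa, Xu and Yau \cite{C} conjectured a universal upper bound for the spin-two gap, which would exclude such families. They verified it for sphere quotients and for several classes of Sasaki--Einstein manifolds, and asked for an extension to internal spaces which are not Einstein. General eigenvalue bounds for such spaces \cite{DT} involve further geometric quantities, such as the diameter. The question has content already for three internal dimensions, where gauged supergravity does admit scale separated vacua \cite{PSS}.

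We settle this question for the stable vacua given by solitons of dimension at most four. Let $\ell_1$ be the bottom of the spectrum of the Lichnerowicz operator of the soliton, defined in \eqref{eq:ell}. Linear stability of the soliton means $\ell_1\geq0$, while stability of the vacuum requires only the Breitenlohner--Freedman bound $\ell_1\geq-\lambda/4$ \cite{BF}. Our main result (Theorem \ref{th:gap}) is that
$$
\mu_1\leq2\lambda+\tfrac43\max\{0,-\ell_1\}
$$
whenever $f$ is not constant. It follows that every stable vacuum satisfies $\mu_1\leq42\lambda$, and this constant is optimal (Theorem \ref{th:scale}). No symmetry, supersymmetry or curvature bound is assumed.

The difficulty is that solitons have not been classified, even in dimension three. Streets \cite{St1} found a non-trivial family on $S^3$. He has recently determined the topology of all solitons of dimensions three and four, and records the conjecture that they all come from this family \cite[Remark 2.6]{St2}. The classification results in the literature assume a continuous symmetry \cite{PC,WC} (see also \cite{PR}) or a generalized K\"ahler structure \cite{SU}. Lee \cite{Lee} computed the second variation, proved that Bismut flat metrics are linearly stable, and studied the deformations of the round $S^3$.

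In Section \ref{sec:curv} we regard the Bismut connection of a three-dimensional soliton as a gauge field. Its curvature is a $3\times3$ matrix $S$, which satisfies the Yang--Mills equation with torsion of heterotic supergravity. The same holds for the opposite Bismut connection, whose curvature is the transpose of $S$. Together, the two equations say that $T=e^{-f}S$ has totally symmetric covariant derivative.

In Section \ref{sec:second} we use $T$ as a test direction for the second variation. The result is cubic in the curvature, and yet it depends only on the spectral decomposition of the function $e^{-f}$ (Proposition \ref{prop:sum}). Testing stability against the curvature goes back to Bourguignon, Lawson and Simons (see \cite{BL}). Sum rules which relate the Laplace and Lichnerowicz spectra were used by Bonifacio and Hinterbichler \cite{BH} on Einstein manifolds.

In Section \ref{sec:stable} we prove Streets' conjecture for linearly stable solitons under any one of three further conditions, one of them being $\mu_1\geq2\lambda$ (Theorem \ref{th:class}). This identifies the equality case of our bound. We do not prove the conjecture in general, nor for all linearly stable solitons. The application to scale separation is given in Section \ref{sec:scale}.

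\section{The Bismut curvature of a three-dimensional soliton}\label{sec:curv}

In this section and the next, $(N,g,H,f)$ is a simply connected soliton of dimension three. We normalize $f$ so that $dm=e^{-f}dV$ has total mass one, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(dm)$.

\subsection{Preliminaries: Linear algebra}

We work in oriented orthonormal frames, sum over repeated indices, and treat $2$-tensors as matrices. For a vector $X$ and $2$-tensors $A,B$ we set
$$
\wh X_{ij}=\epsilon_{ijk}X_k,\qquad (A\times B)_{ij}=\epsilon_{ikp}\epsilon_{jlq}A_{kl}B_{pq},\qquad A^\#=\tfrac12A\times A .
$$
Then $A\times B=B\times A$ and $A^\#$ is the cofactor matrix of $A$. Hence $\langle A^\#,A\rangle=3\det A$, and
\begin{equation}\label{eq:CH}
(A^\#)^t=A^2-(\tr A)A+(\tr A^\#)g,\qquad 2\tr A^\#=(\tr A)^2-\tr A^2 .
\end{equation}
If $\Sigma$ is symmetric, diagonalizing it shows that
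\begin{equation}\label{eq:anti}
\Sigma\wh X+\wh X\Sigma=(\tr\Sigma)\wh X-\wh{\Sigma X}.
\end{equation}
By \eqref{eq:CH} and \eqref{eq:anti}, if $A$ has skew part $\wh X$ then $A^\#$ has skew part $\wh{AX}$.

\subsection{Curvature and the soliton equations}

Write $H=h\,dV$. The second equation in \eqref{eq:soliton} says that $c=e^{-f}h$ is constant, and we orient $N$ so that $c>0$. We have
\begin{equation}\label{eq:3d}
\Ric+\nabla^2f=\tfrac12h^2g,\qquad \nabla h=h\nabla f,\qquad \Delta f=|\nabla f|^2+\lambda-h^2 .
\end{equation}
The Bismut connections $\nabla^\pm=\nabla\pm\frac12g^{-1}H$ are given by
$$
\nabla^\pm_iX_j=\nabla_iX_j\mp\tfrac h2\wh X_{ij}.
$$
The Levi-Civita curvature is $(R_{ki}X)_j=\epsilon_{kip}\epsilon_{jlq}G_{pq}X_l$, where $G=\frac12(\tr\Ric)g-\Ric$. The curvatures of $\nabla^+$ and $\nabla^-$ are given by the same formula with $G$ replaced by $S$ and $S^t$ respectively, where
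$$
S=G-\tfrac14h^2g+\tfrac12\wh{\nabla h}
$$
(see \cite[Proposition 3.18]{GFS}). Thus $S$ is the curvature operator of $\nabla^+$, and $|\Rm^+|=2|S|$. By \eqref{eq:3d},
\begin{equation}\label{eq:S}
S=\Sigma+\tfrac h2\wh{\nabla f},\qquad \Sigma=\nabla^2f+\sigma g,\qquad \sigma=\tr S=-\tfrac12\Delta f .
\end{equation}
In particular $\nabla^-\nabla f=S-\sigma g$. Moreover, $S=0$ if and only if $f$ is constant, and then $N$ is a round sphere.

We shall work with the quantities
$$
u=e^{-f},\qquad T=uS,\qquad W=e^fT^\#,\qquad P=u\,(|\nabla f|^2+\lambda+h^2).
$$

\begin{lemma}\label{lem:alg}
The skew part of $W$ is $\frac h4\wh{\nabla P}$, and
\begin{align}
\tr T&=ch-\tfrac12P,& \nabla P&=2T\nabla f=2T^t\nabla f,\label{eq:alg1}\\
P&=\Delta_fu+2\lambda u,& |T|^2&=\tfrac14P^2-\lambda c^2-2u\tr W.\label{eq:alg2}
\end{align}
\end{lemma}

\begin{proof}
The first three identities follow from \eqref{eq:3d} and \eqref{eq:S} by direct differentiation. The skew part of $T$ is $\frac c2\wh{\nabla f}$, which gives the skew part of $W$. It also gives
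$$
|T|^2=\tr T^2+c^2|\nabla f|^2=(\tr T)^2+c^2|\nabla f|^2-2\tr T^\#,
$$
and $(\tr T)^2+c^2|\nabla f|^2=\frac14P^2-\lambda c^2$ by \eqref{eq:alg1}.
\end{proof}

\subsection{The Codazzi identity}

Following Lee \cite{Lee}, let $D$ be the connection on $2$-tensors which acts as $\nabla^-$ on the first slot and as $\nabla^+$ on the second:
$$
D_k\gamma_{ij}=\nabla_k\gamma_{ij}+\tfrac h2\epsilon_{kil}\gamma_{lj}-\tfrac h2\epsilon_{kjl}\gamma_{il}.
$$
We define
\begin{gather*}
(\curl\gamma)_{pj}=\epsilon_{pki}D_k\gamma_{ij},\\
(\delta\gamma)_j=D_i\gamma_{ij}-f_i\gamma_{ij},\qquad(\delta'\gamma)_i=D_j\gamma_{ij}-f_j\gamma_{ij}.
\end{gather*}
The operator $\curl$ is symmetric for $dV$, and $(\gamma,\nabla^+X)=-(\delta\gamma,X)$. If $\curl^g$ is defined in the same way from the Levi-Civita connection, then
\begin{equation}\label{eq:curl}
\curl\gamma=\curl^g\gamma+h\gamma-\tfrac h2\big(\gamma^t-(\tr\gamma)g\big).
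\end{equation}

\begin{proposition}\label{prop:codazzi}
The tensor $D_kT_{ij}$ is totally symmetric.
\end{proposition}

\begin{proof}
The Ricci identity gives $\curl^g\nabla^2f=G\wh{\nabla f}$, where $G=\Sigma+\frac14h^2g$. By \eqref{eq:3d} we have $\nabla\sigma=h^2\nabla f-(\nabla^2f)\nabla f$. Hence, using \eqref{eq:anti},
$$
e^f\curl^g(e^{-f}\Sigma)=G\wh{\nabla f}-\wh{\nabla\sigma}+\wh{\nabla f}\,\Sigma=-\tfrac34h^2\wh{\nabla f}.
$$
For the skew part of $T$ we find
$$
e^f\curl^g\big(\tfrac c2\wh{\nabla f}\big)=\tfrac h2\big((\Delta f)g-\nabla^2f\big)=-\tfrac h2(\Sigma+\sigma g).
$$
The remaining terms of \eqref{eq:curl} contribute
$$
hS-\tfrac h2(S^t-\sigma g)=\tfrac h2(\Sigma+\sigma g)+\tfrac34h^2\wh{\nabla f}.
$$
The three contributions add up to zero. Thus $\curl T=0$, that is, $D_kT_{ij}=D_iT_{kj}$.

Replacing $H$ by $-H$ gives another soliton. This exchanges $\nabla^+$ with $\nabla^-$ and transposes $T$. Applied to the new soliton, the identity just proved reads $D_kT_{ij}=D_jT_{ik}$.
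\end{proof}

\begin{remark}
In terms of the curvature $F$ of $\nabla^+$, the equation $\curl T=0$ is
$$
d_{\nabla^+}(e^{-f}{*F})+e^{-f}hF=0.
$$
Up to conventions for $H$, this is the heterotic gauge field equation imposed in \cite[\S5.2]{GF} on an independent connection on the tangent bundle. That the Bismut connection solves it on a solution of \eqref{eq:soliton} is known in physics from the work of Bergshoeff and de Roo \cite{BR}. In dimension three, the equations for $\nabla^+$ and $\nabla^-$ together constrain the whole of $DT$.
\end{remark}

\begin{lemma}\label{lem:div}
We have $\delta T=\delta'T=-\nabla P$ and $\delta W=\delta'W=0$. Furthermore,
\begin{equation}\label{eq:trW}
\tr W=-\tfrac14\Delta_fP-\tfrac12\langle\nabla P,\nabla f\rangle .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $D$ and \eqref{eq:alg1},
$$
D_kT_{ii}=\nabla_k\tr T-h\epsilon_{kil}T_{il}=\nabla_k(\tr T-ch)=-\tfrac12\nabla_kP .
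$$
By Proposition \ref{prop:codazzi} the three traces of $DT$ agree. Together with \eqref{eq:alg1}, this gives $\delta T$ and $\delta'T$.

Since $\epsilon$ is parallel for both Bismut connections,
$$
D_kT^\#_{ij}=\epsilon_{imp}\epsilon_{jlq}(D_kT_{ml})T_{pq}.
$$
By total symmetry this vanishes when $k$ is contracted with $i$ or with $j$. Hence $\delta W=\delta'W=0$.

Finally, take the divergence of $\frac12\nabla_jP=f_iT_{ij}$ and use $\nabla^-\nabla f=S-\sigma g$. We obtain
$$
\tfrac12\Delta P=e^f\big(\tr T^2-(\tr T)^2\big)-\tfrac12\langle\nabla P,\nabla f\rangle ,
$$
which is \eqref{eq:trW} by \eqref{eq:CH}.
\end{proof}

\section{The second variation}\label{sec:second}

In this section we evaluate the second variation on the divergence-free part of $T$, and we determine the solitons with $W=0$.

\subsection{The Lichnerowicz operator}

The operators $D,\delta,\delta'$ are defined on a soliton of any dimension. Set
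$$
\mathcal T=\ker\delta\cap\ker\delta',\qquad L=-D^*D+2\mathring R^+,
$$
where the adjoint is taken in $L^2(dm)$ and $\langle\mathring R^+\gamma,\gamma\rangle=R^+_{iklj}\gamma_{ij}\gamma_{kl}$. A variation of the metric and the $B$-field is a $2$-tensor $\gamma$. By \cite[Theorem 1.1 and \S2.4]{Lee}, $\mathcal T$ is the tangent space to a slice for the gauge group, and the second variation of the generalized Perelman functional at $\gamma\in\mathcal T$ is $\frac12(L\gamma,\gamma)$. We define
\begin{equation}\label{eq:ell}
\ell_1=\inf\big\{-(L\gamma,\gamma)\;:\;\gamma\in\mathcal T,\ \|\gamma\|=1\big\}.
\end{equation}
The soliton is \emph{linearly stable} if $\ell_1\geq0$. In dimension three, $\mathring R^+\gamma=S\times\gamma$.

\begin{lemma}\label{lem:weitz}
For any $2$-tensor $\gamma$ on $N$, with $K=\curl\gamma$,
$$
L\gamma=\nabla^+\delta\gamma-e^f\curl(e^{-f}K)+hK+S\times\gamma .
$$
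\end{lemma}

\begin{proof}
We form second derivatives using $\nabla^-$ on the new slot. If $F$ is the curvature of the bundle on which $D$ acts, then
\begin{equation}\label{eq:comm}
D_kD_i-D_iD_k=F_{ki}+h\epsilon_{kil}D_l .
\end{equation}
On $2$-tensors,
$$
(F_{ki}\gamma)_{mj}=\epsilon_{kip}\big(\epsilon_{mlq}S_{qp}\gamma_{lj}+\epsilon_{jlq}S_{pq}\gamma_{ml}\big).
$$
Since $D_k\gamma_{ij}=D_i\gamma_{kj}+\epsilon_{kip}K_{pj}$, we obtain
$$
D_kD_k\gamma_{ij}=D_iD_k\gamma_{kj}+\big(-\curl K+hK+\sigma\gamma-S\gamma-S\times\gamma\big)_{ij}.
$$
Differentiating $D_k\gamma_{kj}=(\delta\gamma)_j+f_k\gamma_{kj}$ gives
$$
D_iD_k\gamma_{kj}=\big(\nabla^+\delta\gamma+(S-\sigma g)\gamma+D_{\nabla f}\gamma-\wh{\nabla f}K\big)_{ij}.
$$
It remains to use $-D^*D=D_kD_k-D_{\nabla f}$ and $e^f\curl(e^{-f}K)=\curl K+\wh{\nabla f}K$.
\end{proof}

As $\curl T=0$ and $S\times T=2W$, the lemma gives
\begin{equation}\label{eq:LT}
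LT=2W-\nabla^+\nabla P,\qquad D^*DT=2W+\nabla^+\nabla P .
\end{equation}
Pairing the second identity with $T$, we get
\begin{equation}\label{eq:DT}
\|DT\|^2=2(W,T)+\|\nabla P\|^2 .
\end{equation}

\begin{lemma}\label{lem:gauge}
Let $\phi$ be a function, $X=\nabla\phi$ and $\gamma=\nabla^+X$. Then
\begin{gather*}
\delta\gamma=\delta'\gamma=\nabla\Delta_f\phi,\qquad L\gamma=\nabla^+\delta\gamma,\\
\curl\gamma=S\wh X+h\gamma,\qquad \curl(T\wh X)=T\times\gamma .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\gamma=\nabla^2\phi-\frac h2\wh X$. By \eqref{eq:3d}, the weighted Levi-Civita divergence of $\nabla^2\phi$ is $\nabla\Delta_f\phi+\frac12h^2X$. That of $h\wh X$ vanishes, and the torsion term in $\delta\gamma$ equals $-\frac12h^2X$. This gives $\delta\gamma$. Changing the sign of $H$ transposes $\gamma$, and gives $\delta'\gamma$.

The formula for $\curl\gamma$ is \eqref{eq:comm} applied to $X$. The formula for $\curl(T\wh X)$ follows from $\curl T=0$. Hence, for $K=\curl\gamma$,
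$$
e^f\curl(e^{-f}K)=e^f\curl(T\wh X+c\gamma)=S\times\gamma+hK ,
$$
and Lemma \ref{lem:weitz} gives $L\gamma$.
\end{proof}

\subsection{Two sum rules}

Let $\bar P=\int P\,dm$, choose $\phi$ with $\Delta_f\phi=\bar P-P$, and define
$$
T_0=T-\nabla^+\nabla\phi .
$$
By Lemmas \ref{lem:div} and \ref{lem:gauge} and by \eqref{eq:LT},
\begin{equation}\label{eq:T0}
T_0\in\mathcal T,\qquad W\in\mathcal T,\qquad LT_0=2W .
\end{equation}
Write $u=\sum_\mu u_\mu$, where $u_\mu$ is the projection of $u$ to the $\mu$-eigenspace of $-\Delta_f$.

\begin{proposition}\label{prop:sum}
We have
\begin{align}
(LT_0,T_0)&=2(W,T)=6\int_N\det T\,dV=\tfrac34\sum_{\mu>0}\mu^2(\mu-2\lambda)\|u_\mu\|^2,\label{eq:sum1}\\
\|T_0\|^2&=\sum_{\mu>0}\Big(\tfrac34\mu^2+2\lambda(\mu-2\lambda)\Big)\|u_\mu\|^2 .\label{eq:sum2}
\end{align}
\end{proposition}

\begin{proof}
Since $\delta W=0$, the tensor $W$ is orthogonal to every tensor of the form $\nabla^+X$. This gives the first equality in \eqref{eq:sum1}. The second follows from $\langle T^\#,T\rangle=3\det T$. For the third, we replace $T$ in the product $(W,T)$ by
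$$
T'=T+\nabla^+\nabla u=u\,df\otimes df+(\tr T)g+c\,\wh{\nabla f}.
$$
Put $\nu=\frac12\langle\nabla P,\nabla f\rangle$. By \eqref{eq:CH} and Lemma \ref{lem:alg},
\begin{align*}
\langle W,u\,df\otimes df\rangle&=\tfrac14|\nabla P|^2-(\tr T)\nu+u|\nabla f|^2\tr W,\\
\langle W,c\,\wh{\nabla f}\rangle&=ch\,\nu .
\end{align*}
Now $ch-\tr T=\frac12P$ and $\tr T+u|\nabla f|^2=\frac12P-\lambda u$. Using \eqref{eq:trW} and $u\nu=-\frac12\langle\nabla u,\nabla P\rangle$, we find
\begin{align*}
\langle W,T'\rangle&=\tfrac14|\nabla P|^2+\tfrac12P\nu+(\tfrac12P-\lambda u)\tr W\\
&=\tfrac14|\nabla P|^2-(\tfrac18P-\tfrac\lambda4u)\Delta_fP-\tfrac\lambda2\langle\nabla u,\nabla P\rangle .
\end{align*}
Integrating by parts,
$$
(W,T)=\tfrac38\|\nabla P\|^2-\tfrac34\lambda\,(\nabla u,\nabla P).
$$
By \eqref{eq:alg2} we have $P=\sum_\mu(2\lambda-\mu)u_\mu$, and \eqref{eq:sum1} follows.

For \eqref{eq:sum2}, we integrate the identity $uP=|\nabla u|^2+\lambda u^2+c^2$ to get
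$$
c^2=\sum_\mu(\lambda-2\mu)\|u_\mu\|^2 .
$$
From \eqref{eq:trW} we get $(u,\tr W)=\frac34(\nabla u,\nabla P)$. Hence \eqref{eq:alg2} yields
$$
\|T\|^2=\tfrac14\|P\|^2-\lambda c^2-\tfrac32(\nabla u,\nabla P)=\sum_{\mu>0}\big(\tfrac74\mu^2-2\lambda\mu\big)\|u_\mu\|^2 .
$$
Finally, $T_0$ is orthogonal to $\nabla^+\nabla\phi$, and Lemma \ref{lem:gauge} gives
$$
\|\nabla^+\nabla\phi\|^2=\|\Delta_f\phi\|^2=\sum_{\mu>0}(2\lambda-\mu)^2\|u_\mu\|^2 .
$$
Subtracting, we obtain \eqref{eq:sum2}.
\end{proof}

The sign of \eqref{eq:sum1} can also be controlled by a pointwise condition.

\begin{proposition}\label{prop:pinch}
If $|\Rm^+|\leq\frac1{13}|H|^2$ on $N$, then $(W,T)\geq0$.
\end{proposition}

\begin{proof}
With $\phi$ as above, put $X=\nabla\phi$, $\gamma=\nabla^+X$ and $K=\curl\gamma$. Then $\delta\gamma=-\nabla P$. By \eqref{eq:LT} and Lemma \ref{lem:gauge},
\begin{gather*}
(DT,D\gamma)=\|\nabla P\|^2,\qquad\|D\gamma\|^2=\|\nabla P\|^2+2(S\times\gamma,\gamma),\\
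(S\times\gamma,\gamma)=\int_N\langle\curl(T\wh X),\gamma\rangle\,dV=(S\wh X,K).
\end{gather*}
Together with \eqref{eq:DT}, this gives
$$
\|DT-D\gamma\|^2=2(W,T)+2(S\wh X,K).
$$
The part of $DT-D\gamma$ which is skew in the first two slots has squared norm $\frac12|K|^2$. Therefore
$$
2(W,T)\geq\tfrac12\big(K,K-4S\wh X\big)=\tfrac12\big(h\gamma+S\wh X,\;h\gamma-3S\wh X\big).
$$
The last integrand is non-negative wherever $3|S\wh X|\leq h|\gamma|$. Now $|S\wh X|\leq|S||X|$, and the skew part of $\gamma$ shows that $h|X|\leq\sqrt2|\gamma|$. So it suffices that $3\sqrt2|S|\leq h^2$. This holds, because the hypothesis says $|S|\leq\frac3{13}h^2$.
\end{proof}

\subsection{The standard solitons}

Write the points of $S^3$ as $(e^{i\psi_1}\sin\theta,e^{i\psi_2}\cos\theta)$. For $a\geq1$ let $u_a=\cos^2\theta+a^2\sin^2\theta$ and
\begin{equation}\label{eq:family}
g_a=d\theta^2+\frac{\sin^2\theta\,d\psi_1^2+a^2\cos^2\theta\,d\psi_2^2}{u_a},\qquad H_a=\frac{2a}{u_a}\,dV,\qquad e^{-f_a}=u_a .
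\end{equation}
These are solitons with $\lambda=4$. They are the current-current deformations of the $SU(2)$ Wess--Zumino--Witten background \cite{GK,HS}. We call a soliton \emph{standard} if its universal cover is given by \eqref{eq:family}, or by its product with $\RR$, up to scaling and an additive constant in $f$.

\begin{proposition}\label{prop:rigid}
The following are equivalent: \textup{(i)} $W=0$; \textup{(ii)} $P$ is constant; \textup{(iii)} $N$ is standard.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:alg}, (i) implies (ii). For \eqref{eq:family} one finds $P=4(1+a^2)$, so (iii) implies (ii).

Assume (ii). Then $u_\mu=0$ for $\mu\neq0,2\lambda$, so $(W,T)=0$ by \eqref{eq:sum1}. Now \eqref{eq:DT} gives $DT=0$, and \eqref{eq:LT} gives $W=0$. It remains to prove (iii).

If $T=0$ then $N$ is round, which is the case $a=1$. Otherwise $f$ is not constant and $T$ is parallel of rank one. As $N$ is simply connected, $T=s\,v\otimes w$ for a constant $s>0$ and unit vector fields with $\nabla^-v=0$ and $\nabla^+w=0$. Thus
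$$
\nabla_Yv=\tfrac h2\,Y\times v,\qquad\nabla_Yw=-\tfrac h2\,Y\times w ,
$$
so that $v$ and $w$ are commuting Killing fields. The skew part of $T$ gives $c\nabla f=s\,v\times w$, so they preserve $u$.

Rescale the metric so that $\lambda=4$, and shift $f$ so that $\min u=1$. Let $a^2=\max u$. The identity $|\nabla u|^2=Pu-4u^2-c^2$, evaluated at the extrema of $u$, gives $P=4(1+a^2)$ and $c=2a$. Then $s=2(a^2-1)$ by \eqref{eq:alg2}. Define $\theta\in[0,\pi/2]$ by $u=\cos^2\theta+a^2\sin^2\theta$. The same identity gives $|\nabla\theta|=1$ wherever $0<\theta<\pi/2$. Since $s\langle v,w\rangle=\tr T=c^2/u-P/2$, the orthogonal Killing fields
$$
Y_1=\frac{v-w}{2a},\qquad Y_2=\frac{a(v+w)}2
$$
satisfy $|Y_1|^2=\sin^2\theta/u$ and $|Y_2|^2=a^2\cos^2\theta/u$.

The closure of their flows is a torus which preserves $u$, and hence has dimension two. Its orbit space is an interval. In the interior of this interval $Y_1$ and $Y_2$ do not vanish, so $\theta$ is an arclength parameter with range $(0,\pi/2)$. There the metric has the form \eqref{eq:family}, with $Y_i=\partial_{\psi_i}$. Each $Y_i$ vanishes at one end of the interval, and smoothness forces it to have period $2\pi$. Thus $N$ is a finite quotient of \eqref{eq:family}, and the quotient is trivial because $N$ is simply connected.
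\end{proof}

\begin{remark}
The solitons of \cite{St1} are standard. Indeed, their products with $\RR$ carry a $\nabla^+$-parallel complex structure $J$. The vector field $J\partial_t$ is then $\nabla^+$-parallel, so $S$ has rank at most one and $W=0$.
\end{remark}

\section{Stable solitons}\label{sec:stable}

In this section and the next, $M$ is a soliton of dimension three or four. By \cite[Theorems 1.1 and 2.4]{St2}, its universal cover is $N$ or $N\times\RR$, where $N$ is a compact simply connected three-dimensional soliton and $H$ and $f$ are pulled back from $N$. The deck group $\Gamma$ preserves the kernel of $H$, and hence the splitting. It is finite in the first case and virtually cyclic in the second.

\begin{lemma}\label{lem:descend}
The tensors $T_0$ and $W$ of $N$ descend to elements of $\mathcal T$ on $M$, and \eqref{eq:T0}, \eqref{eq:sum1} and \eqref{eq:sum2} hold with the products and norms taken on $M$. If $\mu>0$ and $u_\mu\neq0$, then $\mu\geq\mu_1(M)$.
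\end{lemma}

\begin{proof}
The tensors $T_0$ and $W$ and the functions $u_\mu$ are canonically attached to $(g,H,f)$ on $N$, so they are $\Gamma$-invariant. The operators $\delta,\delta',L$ and $\Delta_f$ commute with pull-back from $N$. It remains to note that a $\Gamma$-invariant function on $N$ has the same weighted mean on $N$ and on $M$. This is clear in dimension three. In dimension four, a finite cover of $M$ has a fundamental domain of the form $N\times[0,t_0]$, and we apply Fubini's theorem.
\end{proof}

\begin{theorem}\label{th:class}
Let $M$ be a linearly stable soliton of dimension three or four. Then either $M$ is standard or $\int_N\det T\,dV<0$. In particular, $M$ is standard if any one of the following holds:
\begin{enumerate}
\item $\mu_1\geq2\lambda$;
\item the Bismut curvature operator of $N$ has non-negative determinant everywhere;
\item $|\Rm^+|\leq\frac1{13}|H|^2$ everywhere.
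\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\int_N\det T\,dV\geq0$. By \eqref{eq:sum1} and linear stability, $(LT_0,T_0)=0$. The form $(L\cdot,\cdot)$ is semidefinite on $\mathcal T$, so $(LT_0,\gamma)=0$ for all $\gamma\in\mathcal T$. Taking $\gamma=W$ and using \eqref{eq:T0}, we get $W=0$. Hence $M$ is standard by Proposition \ref{prop:rigid}.

Each of the three conditions implies $\int_N\det T\,dV\geq0$. For (1) this follows from \eqref{eq:sum1} and Lemma \ref{lem:descend}, for (2) it is immediate, and for (3) it is Proposition \ref{prop:pinch}.
\end{proof}

The next result shows that the conclusion cannot be improved to Bismut flatness.

\begin{proposition}\label{prop:sharp}
For $a>1$ close to $1$, the quotient of \eqref{eq:family} on the lens space $L(5,2)$ is linearly stable and has $\mu_1=2\lambda$.
\end{proposition}

\begin{proof}
The group is generated by $(z_1,z_2)\mapsto(\zeta z_1,\zeta^2z_2)$, where $\zeta=e^{2\pi i/5}$. It fixes no harmonic polynomial of degree one, and in degree two it fixes only the multiples of $|z_1|^2-|z_2|^2$. So for $a=1$ the eigenvalue $\mu_1=8$ is simple.

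For $a=1$ we also have $L=-D^*D$. Its kernel on $S^3$ is spanned by products of a left-invariant and a right-invariant one-form. As a representation of $SO(4)$, this space is isomorphic to the harmonic polynomials of degree two. Hence on $L(5,2)$ the operator $-L$ is non-negative, with one-dimensional kernel.

Eigenvalues depend continuously on $a$. For $a$ near $1$, therefore, $-L$ has a single eigenvalue near $0$ and all the others are positive, while $\mu_1$ is the only eigenvalue of $-\Delta_f$ near $8$. For $a>1$ we have $T\neq0$ and $LT=0$, by \eqref{eq:LT} and Proposition \ref{prop:rigid}. Likewise $u-P/2\lambda$ is an eigenfunction of $-\Delta_f$ with eigenvalue $2\lambda=8$. These identify the two eigenvalues.
\end{proof}

\section{Application to scale separation}\label{sec:scale}

We can now bound the spectral gap of an arbitrary soliton in terms of its most unstable mode.

\begin{theorem}\label{th:gap}
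Let $M$ be a soliton of dimension three or four, with $f$ non-constant. Then
$$
\mu_1\leq2\lambda+\tfrac43\max\{0,-\ell_1\}.
$$
If $M$ is linearly stable then $\mu_1\leq2\lambda$. This bound is attained, and equality forces $M$ to be standard.
\end{theorem}

\begin{proof}
We may assume that $\mu_1>2\lambda$. Since $u$ is not constant, the number
$$
Z=\sum_{\mu>0}\mu^2\|u_\mu\|^2
$$
is positive. By Lemma \ref{lem:descend}, only eigenvalues $\mu\geq\mu_1$ contribute to $Z$. As $2\lambda(\mu-2\lambda)\leq\frac14\mu^2$ for every $\mu$, Proposition \ref{prop:sum} gives
$$
(LT_0,T_0)\geq\tfrac34(\mu_1-2\lambda)Z,\qquad0<\|T_0\|^2\leq Z .
$$
Since $T_0\in\mathcal T$, it follows that $-\ell_1\geq\frac34(\mu_1-2\lambda)$, as claimed. The last assertion follows from Proposition \ref{prop:sharp} and Theorem \ref{th:class}.
\end{proof}

\begin{theorem}\label{th:scale}
Let $M$ be a soliton of dimension three or four with $\ell_1\geq-\lambda/4$. Then
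$$
\mu_1\leq42\lambda,\qquad\lambda\,\operatorname{diam}(M)^2\geq\frac{\pi^2}{42}.
$$
The first bound is attained by the Poincar\'e homology sphere. If $f$ is not constant, then $\mu_1\leq\frac73\lambda$.
\end{theorem}

\begin{proof}
If $f$ is not constant, the bound $\mu_1\leq\frac73\lambda$ is Theorem \ref{th:gap}.

If $f$ is constant, we rescale so that $N$ is the unit sphere and $\lambda=4$, and argue as in \cite[\S2.2]{C}. The group $\Gamma$ preserves $H$, so it acts on $N$ through a virtually abelian subgroup of $SO(4)$. Its preimage in $SU(2)\times SU(2)$ projects into a proper closed subgroup of each factor. The image in $SO(3)$ of such a subgroup lies in a conjugate of $O(2)$, of the octahedral group or of the icosahedral group. Each of these fixes a non-zero spherical harmonic of degree six on $S^2$, that is, a vector in $\Sym^{12}\mathbb C^2$. Therefore $\Gamma$ fixes a non-zero vector in $\Sym^{12}\mathbb C^2\otimes\Sym^{12}\mathbb C^2$. This is the eigenspace of $S^3$ with eigenvalue $168=42\lambda$.

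The binary icosahedral group has no invariant in positive degree below twelve, so equality holds for the Poincar\'e sphere. This soliton is linearly stable, since $L=-D^*D$ on it.

Finally, $\Ric+\nabla^2f\geq0$ by \eqref{eq:soliton}. On a compact manifold this implies $\mu_1\geq\pi^2/\operatorname{diam}(M)^2$ \cite{AN}, which gives the diameter bound.
\end{proof}

We close with the meaning of Theorem \ref{th:scale} for the vacuum $AdS_3\times M$. An eigentensor of $-L$ in $\mathcal T$ gives a scalar field on $AdS_3$ whose squared mass is the eigenvalue. So $\ell_1\geq-\lambda/4$ is the Breitenlohner--Freedman bound for these fields, and it holds in every perturbatively stable vacuum. The first massive spin-two mode is dual to an operator of conformal dimension $1+\sqrt{1+4\mu_1/\lambda}$. Hence this dimension is at most $14$, and at most $1+\sqrt{31/3}<4.22$ when the dilaton is not constant. The value $14$ is the one found in \cite{C} for quotients of the round $S^3$. The same bounds hold after taking a product with a compact Ricci-flat manifold, such as $T^4$ or a K3 surface, since this can only decrease $\mu_1$ and $\ell_1$.

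\begin{remark}
Our argument uses that the curvature of a three-manifold is determined by its Ricci tensor, and gives no information on general solitons of dimension five or more. We do not know whether the hypothesis on $\ell_1$ can be removed from Theorem \ref{th:scale}. By Theorem \ref{th:class}, a counterexample to Streets' conjecture must either be linearly unstable or have $\mu_1<2\lambda$.
\end{remark}

\end{document}
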